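\documentclass[12pt,a4paper]{amsart}
\usepackage[centering,text={15.5cm,23cm]}{geometry}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}

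\begin{document}

\title{How to prescribe the dual complex of a degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dual complexes of normal crossing degenerations of compact
complex manifolds: they are exactly the finite connected ones. In particular,
every finite connected simplicial complex of dimension $d$ is isomorphic to
the dual complex of a semistable degeneration of compact complex manifolds of
dimension $7d+20$.

One can also prescribe the multiplicities of the components and a finite group
of symmetries, and the family can be made a product over the punctured disc.
The degenerations are orbit spaces of explicit holomorphic automorphisms, and
in general they are not K\"ahler.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{assumption}
We work in the complex analytic category. Manifolds are Hausdorff. They need
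not be K\"ahler, and they may be disconnected unless we say otherwise. We write
$\DD$ for the open unit disc and $\DD^\times=\DD\setminus\{0\}$.
\end{assumption}

A \emph{degeneration} is a family $t\colon X\to\DD$ of compact connected
complex manifolds whose central fibre $X_0$ has become a normal crossing
divisor. Its \emph{dual complex} has a vertex for each component of $X_0$, an
edge for each component of the double locus, and so on. (The precise notions
are in Definition~\ref{dfn:degeneration}.)

Which complexes arise in this way? In dimension one all connected graphs do.
In higher dimension, Koll\'ar~\cite{Kol} showed that every simplicial complex
is the dual complex of \emph{some} simple normal crossing divisor. His divisors
need not be fibres, however, and Cartwright~\cite{Car} proved that the
distinction matters: no semistable degeneration of algebraic surfaces has a
closed surface of negative Euler characteristic as its dual complex.

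We solve the problem for degenerations of compact complex manifolds, when the
dimension of the fibres is allowed to exceed that of the complex. The answer is
that connectedness is the only condition.

\subsection{Informal description of the construction}

It is easy to find a holomorphic function $t\colon Y\to \DD$ on a noncompact
manifold whose zero divisor has too many strata. We have to discard the
unwanted ones and make $t$ proper. Koll\'ar discards a stratum by blowing it up
and dropping the exceptional divisor. We cannot do this, because the
exceptional divisor would be part of the fibre.

Suppose instead that an automorphism $\gamma$ of $Y$ preserves $t$ and maps a
closed set $T$, proper over $\DD$, into its own interior. Put
\[
U=\bigcup_{k\geq0}\gamma^{-k}(T),\qquad A=\bigcap_{k\geq0}\gamma^k(T).
\]
Imitating the definition of a Hopf manifold, we form
\[
\bigl((U\times\CC)\setminus(A\times\{0\})\bigr)\big/\ZZ ,
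\]
where $\ZZ$ acts by $\gamma$ on $U$ and by a contraction on $\CC$. This
manifold is proper over $\DD$. Every stratum that misses $T$ has disappeared
from it, and the other strata can be read off from $T$.

Thus the problem is to find such sets $T$ with prescribed combinatorics. We
assemble them from two manifolds with automorphisms. The first, $P$, carries a
divisor, and it lets us decide whether or not a given branch of the central
fibre is present. The second, $B$, contains disjoint attractors arranged
according to any given poset, and it keeps different strata apart.

\subsection{The main theorem and its scope}

In the statement, a \emph{complex} is a finite symmetric $\Delta$-complex, see
Definition~\ref{dfn:complex}. This class contains all finite simplicial
complexes and $\Delta$-complexes, and it contains the dual complex of every
degeneration.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
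Let $K$ be a connected complex, with a positive integer $m(v)$ attached to each
vertex $v$. There is a degeneration $X\to\DD$ with dual complex isomorphic to
$K$, in which the component corresponding to $v$ has multiplicity $m(v)$, and
which is a holomorphic product over $\DD^\times$.

If $K$ has dimension $d$ and all $m(v)=1$, then the fibres can be taken to have
dimension $7d+20$.
\end{thm}

Three points deserve comment. First, $K$ is realized up to isomorphism, with no
subdivision. Second, in the reduced case the dimension depends only on $d$, and
not on the size of $K$. Third, the family is constant away from $0$, so
attaching a product gives the following global statement.

\begin{cor}
Every connected complex is the dual complex of a reduced normal crossing fibre
of a holomorphic map from a compact connected complex manifold to $\PP^1$,
which is a product away from that fibre.
\end{cor}

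The last point has no K\"ahler counterpart. For a semistable degeneration with
K\"ahler total space, $H^p(K,\QQ)$ is the weight zero part of the limit mixed
Hodge structure. For $p>0$ it therefore lies in the image of the logarithm of
the monodromy, see~\cite{Mor}. Trivial monodromy then forces $K$ to be
$\QQ$-acyclic.

The theorem does not decide which complexes come from projective or K\"ahler
degenerations. Nor do we claim that the number $7d+20$ is optimal.

\subsection{Summary of earlier work}

For curves, Winters~\cite{Win} showed that the evident numerical conditions on
a configuration with multiplicities suffice for it to be a fibre. In particular
every connected graph occurs, see also \cite[Corollary~B.3]{Bak}.

Kapovich and Koll\'ar~\cite{KK} realized every finite complex, up to homotopy,
as the dual complex of a projective simple normal crossing variety.
Koll\'ar~\cite[Theorem~1]{Kol} realized every finite simplicial complex up to
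isomorphism, in the optimal dimension, by a divisor in a smooth projective
variety. In \cite[(5.2)]{Kol} he asks for a realization of all
$\Delta$-complexes by normal crossing varieties.

Cartwright~\cite{Car} took up the realization problem for degenerations. His
obstruction combines the fact that a fibre is a principal divisor with the
Hodge index theorem on its components. Degenerations of non-K\"ahler manifolds
go back to Kodaira's examples with Hopf surfaces~\cite{Kod}.

\subsection{This paper in relation to earlier work}

We know of no earlier result that realizes all complexes of a given dimension
$d\geq2$ by degenerations. In comparison with~\cite{Kol}, our divisor is a
fibre of a proper map, and we treat all $\Delta$-complexes. The latter answers
the analytic form of \cite[(5.2)]{Kol}. In exchange we give up projectivity and
the optimal dimension.

Several ingredients are borrowed. The surface $E$ and its automorphism in
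\S\ref{sec:E} are those that define the Inoue surfaces $S_M$~\cite{Ino}.
Quotients of unions of orthants by diagonal groups occur in Benoist's work on
affine tori~\cite{Ben}. Compact quotients of toric open sets, and their
combination with units of number fields, are studied in~\cite{Mee,BO}. Trapping
regions are standard in topological dynamics~\cite{Con}, and compact complex
manifolds are made from basins of attraction in~\cite{DO,Ren}. The unions of
products in \S\ref{sec:trap} are modelled on polyhedral products~\cite{BP}. The
proof below is self-contained and uses no theorem from these papers.

\subsection{Description of the sections}

In \S\ref{sec:conventions} we fix the definitions and study the orbit spaces
just described. In \S\ref{sec:blocks} we construct $P$ and $B$. We prove the
main theorem in \S\ref{sec:main}; from \S\ref{sec:blocks} it needs only the
statements of Propositions~\ref{pro:P} and~\ref{pro:B}. Examples follow in
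\S\ref{sec:examples}.

\section{Degenerations, dual complexes and traps}\label{sec:conventions}

\subsection{Notation and conventions for complexes}

We use the symmetric $\Delta$-complexes of Chan, Galatius and Payne~\cite{CGP}.

\begin{dfn}\label{dfn:complex}
A \emph{complex} $K$ is a contravariant functor from nonempty finite sets and
injections to finite sets, such that $K(J)=\emptyset$ when $|J|$ is large.

We think of $\sigma\in K(J)$ as a simplex of dimension $|J|-1$ whose
\emph{corners} are labelled by $J$. For $I\subset J$ we write
$\sigma_{|I}\in K(I)$ for the corresponding face. Simplices with one corner are
\emph{vertices} and those with two corners are \emph{edges}. The complex is
\emph{connected} if it is nonempty and any two vertices are joined by a chain
of edges.
\end{dfn}

A finite simplicial complex or $\Delta$-complex defines a complex: let $K(J)$
be the set of simplices equipped with a bijection from $J$ to their corners.

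\begin{dfn}\label{dfn:degeneration}
\begin{enumerate}[(1)]
\item A \emph{degeneration} is a proper surjective holomorphic map
$t\colon X\to\DD$ from a complex manifold, with connected fibres, which is a
submersion over $\DD^\times$ and is a monomial in suitable local coordinates at
every point of $X_0=t^{-1}(0)$. It is \emph{semistable} if $X_0$ is reduced and
has smooth irreducible components.
\item For a nonempty finite set $J$, let $X^{(J)}$ be the compact complex
manifold of pairs consisting of a point $x\in X_0$ and an injection from $J$ to
the set of local branches of $X_0$ at $x$. The \emph{dual complex} is the
functor $J\mapsto\pi_0(X^{(J)})$.
\end{enumerate}
\end{dfn}

The vertices of the dual complex are the irreducible components of $X_0$, and
the dual complex is connected because $X_0$ is. The components are all smooth
if and only if no edge joins a vertex to itself. In that case we recover the
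usual dual complex of a simple normal crossing divisor.

\subsection{Traps and their orbit spaces}

We often use the following elementary fact without comment. Under a proper
continuous surjection with connected fibres between locally compact Hausdorff
spaces, the preimage of a compact connected set is compact and connected.

\begin{dfn}\label{dfn:trap}
Let $Y$ be a complex manifold, $t\colon Y\to\DD$ a holomorphic function and
$\gamma$ an automorphism of $Y$ with $t\circ\gamma=t$. A \emph{trap} is a
closed subset $T\subset Y$ such that $t_{|T}\colon T\to\DD$ is proper and
$\gamma(T)\subset\Int T$. Its \emph{basin} and \emph{attractor} are
\[
U=\bigcup_{k\geq0}\gamma^{-k}(T),\qquad A=\bigcap_{k\geq0}\gamma^k(T).
\]
Both are $\gamma$-invariant; $U$ is open and $A$ is closed.
\end{dfn}

\begin{lem}\label{lem:orbit}
In the situation of Definition~\ref{dfn:trap}, let $\ZZ$ act on
$U'=(U\times\CC)\setminus(A\times\{0\})$ through
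$\delta(y,\zeta)=(\gamma y,\zeta/2)$.
\begin{enumerate}[(1)]
\item The action is free and properly discontinuous, and the map
$U'/\ZZ\to\DD$ induced by $t$ is proper.
\item Let $V\subset Y$ be a closed submanifold with $\gamma(V)=V$. Suppose that
$V\cap T$ is the disjoint union of finitely many nonempty closed connected sets
$T_a$ with $\gamma(T_a)\subset T_a$, and put
$U_a=\bigcup_{k\geq0}\gamma^{-k}(T_a)$. Then the sets
$\bigl((U_a\times\CC)\cap U'\bigr)/\ZZ$ are pairwise distinct, and they are the
connected components of $\bigl((V\times\CC)\cap U'\bigr)/\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $T'=T\times\{|\zeta|\leq1\}$ is a trap for $\delta$, with basin
$U\times\CC$ and attractor $A\times\{0\}$. Hence the open sets
\[
U'_k=\delta^{-k}(\Int T')\setminus\delta^k(T')\qquad(k\geq1)
\]
increase and exhaust $U'$. For $l\geq2k$ we have
$\delta^l(U'_k)\subset\delta^k(T')$, which is disjoint from $U'_k$. So the
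action is properly discontinuous. It is free because $\ZZ$ has no nontrivial
finite subgroups.

The set $M=T'\setminus\delta(\Int T')$ is closed in $T'$, so it is proper over
$\DD$. It lies in $U'$, since
$A\times\{0\}\subset\delta^2(T')\subset\delta(\Int T')$. For $y\in U'$ there is
a largest $k\in\ZZ$ with $y\in\delta^k(T')$, and then $\delta^{-k}y\in M$. Thus
$M$ surjects onto $U'/\ZZ$, which is therefore proper over $\DD$.

(2) The sets $U_a$ are $\gamma$-invariant and pairwise disjoint, and they cover
$V\cap U$. Each is an increasing union of connected sets, hence connected. The
set
\[
T_a\cap\Int T=(V\cap\Int T)\setminus\bigcup_{b\neq a}T_b
\]
is open in $V$ and contains $\gamma(T_a)$. So $U_a$ is the union of its
translates, and is open in $V$. Finally, $(U_a\times\CC)\cap U'$ contains the
nonempty connected set $U_a\times\CC^\times$ as a dense subset, so it is
nonempty and connected.
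\end{proof}

\section{Construction of the manifolds $P$ and $B$}\label{sec:blocks}

Both manifolds are obtained by lifting elementary real dynamical systems to
complex manifolds. We begin with the surface that makes the lifting possible.

\subsection{The surface $E$}\label{sec:E}

\begin{construction}
Let $\theta>1$ be the real root of $x^3-x-1$, and let $a\mapsto a'$ be a
non-real embedding of $\QQ(\theta)$ in $\CC$. The map $a\mapsto(a,a')$ embeds
$\ZZ[\theta]$ as a lattice in $\RR\times\CC\subset\CC^2$. Put
\[
E=\CC^2/\ZZ[\theta],\qquad h\colon E\to\RR,\quad
h(\xi_1,\xi_2)=\operatorname{Im}\xi_1 .
\]
Then $E$ is a complex surface and $h$ is a trivial bundle of real
$3$-dimensional tori. Since $\theta(\theta^2-1)=1$, multiplication by
$(\theta,\theta')$ induces an automorphism $\alpha$ of $E$, and
\[
h\circ\alpha=\theta\, h .
\]
On a power of $E$ we denote by $x_j$ the function $h$ of the $j$-th factor.
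\end{construction}

\subsection{The manifold $P$}

For a holomorphic line bundle $L$ on a manifold $W$, we write the points of the
bundle of lines $\PP(\cO\oplus L)$ as $[z:w]$, with $z\in\CC$ and $w\in L$. An
automorphism $\varphi$ of the pair $(W,L)$ acts by
$[z:w]\mapsto[z:\varphi w]$.

\begin{pro}\label{pro:P}
There are a complex manifold $W$ of dimension $6$, a holomorphic line bundle
$L$ on $W$ with a continuous Hermitian norm, an automorphism $\varphi$ of
$(W,L)$, and nonempty compact connected sets
\[
Q^-\subset Q^+\subset P=\PP(\cO\oplus L)
\]
with the following properties, where $D=\{z=0\}\subset P$.
\begin{enumerate}[(1)]
\item $\varphi(Q^+)\subset\Int Q^+$ and $\varphi(Q^-)\subset\Int Q^-$.
\item $Q^-\cap D$ is empty, while $Q^+\cap D$ is nonempty and connected.
\item If $[z:w]\in Q^+$, then
$\max(|z|,\|\varphi w\|)=\max(|z|,\|w\|)$.
\end{enumerate}
\end{pro}

\begin{proof}
\textbf{Step 1} \emph{A domain in $\RR^3$.}

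\smallskip

Consider the open set
\[
\Omega=\{x_1>0,\ x_2>0\}\cup\{x_1>0,\ x_3>0\}\cup\{x_2<0,\ x_3>0\}.
\]
On $\Omega$ we have $x_1>0$ wherever $x_2\geq0$, and $x_3>0$ wherever
$x_2\leq0$. So we can define continuous functions $p,q\colon\Omega\to\RR_{>0}$
and $\psi\colon\Omega\to(-\pi,\pi)$ by
\[
(p,q)=
\begin{cases}
\bigl(x_1,\ \max(x_3,\,x_2/x_1)\bigr)&\text{if }x_2\geq0,\\
\bigl(\max(x_1,\,-x_2/x_3),\ x_3\bigr)&\text{if }x_2\leq0,
\end{cases}
\qquad
\psi=\arg\bigl(x_1x_3+\sqrt{-1}\,x_2\bigr).
\]
The group $\RR_{>0}^2$ acts on $\Omega$ by
$(a,b)\cdot x=(ax_1,\,abx_2,\,bx_3)$. This preserves $\psi$ and sends $(p,q)$
to $(ap,bq)$.

The set $\{p=q=1\}$ consists of the two arcs
\[
\{x_2\geq0,\ x_1=1,\ \max(x_3,x_2)=1\},\qquad
\{x_2\leq0,\ x_3=1,\ \max(x_1,-x_2)=1\},
\]
which meet at $(1,0,1)$. The function $\psi$ maps them homeomorphically onto
$[0,\pi)$ and $(-\pi,0]$. It follows that
\begin{equation}\label{eq:Omega}
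(p,q,\psi)\colon\Omega\to\RR_{>0}^2\times(-\pi,\pi)
\end{equation}
is a homeomorphism.

\smallskip

\textbf{Step 2} \emph{The manifold $W$.}

\smallskip

Let $\widetilde W\subset E^3$ be the preimage of $\Omega$, and let
$(k,l)\in\ZZ^2$ act on it by $(\alpha^k,\alpha^{k+l},\alpha^l)$. This preserves
$\psi$ and sends $(p,q)$ to $(\theta^kp,\theta^lq)$. By~\eqref{eq:Omega} the
quotient $W=\widetilde W/\ZZ^2$ is a complex manifold of dimension $6$, and
$\psi\colon W\to(-\pi,\pi)$ is a proper surjection with connected fibres.

The automorphism $\varphi=(\id,\alpha,\id)$ of $\widetilde W$ descends to $W$.
It covers the homeomorphism
\[
\psi\mapsto\arg\bigl(\cos\psi+\sqrt{-1}\,\theta\sin\psi\bigr)
\]
of $(-\pi,\pi)$. This map fixes $0$ and $\pm\pi/2$. It moves the other positive
angles towards $\pi/2$ and the other negative angles towards $-\pi/2$. Hence it
maps each of the intervals
\[
\cI=[-\tfrac{3\pi}4,\tfrac{3\pi}4],\qquad
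\cI_+=[\tfrac\pi4,\tfrac{3\pi}4],\qquad
\cI_-=[-\tfrac{3\pi}4,-\tfrac\pi4]
\]
into its own interior.

\smallskip

\textbf{Step 3} \emph{The line bundle $L$.}

\smallskip

Let $L=(\widetilde W\times\CC)/\ZZ^2$, where $(k,l)$ multiplies the fibre
coordinate $w$ by $\theta^{-l}$. The formula $\|w\|=q\,|w|$ defines a
continuous norm on $L$. Lift $\varphi$ to $L$ by $w\mapsto w/\theta$. Over a
point with coordinates $x$, the lift multiplies norms by
\[
\frac{q(x_1,\theta x_2,x_3)}{\theta\,q(x_1,x_2,x_3)} .
\]
If $\psi\geq\pi/4$, then $x_2>0$ and $x_2/x_1\geq x_3$, so numerator and
denominator both equal $\theta x_2/x_1$. If $0<\psi<\pi/4$, then
$0<x_2/x_1<x_3$, and the ratio is $\max(x_3,\theta x_2/x_1)/(\theta x_3)<1$. If
$\psi\leq0$, the ratio is $1/\theta$. Thus for $w\neq0$ we have
\begin{equation}\label{eq:norm}
\|\varphi w\|=\|w\|\ \text{ where }\psi\geq\pi/4,\qquad
\|\varphi w\|<\|w\|\ \text{ where }\psi<\pi/4 .
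\end{equation}

\smallskip

\textbf{Step 4} \emph{The sets $Q^\pm$.}

\smallskip

Define subsets of $P$ by
\[
Q^+=\{\psi\in\cI_+\}\cup\{\psi\in\cI,\ \|w\|\leq|z|\},\qquad
Q^-=\{\psi\in\cI_-,\ \|w\|\leq|z|\}.
\]
Each set in braces is a bundle of spheres or closed discs over a compact
connected subset of $W$, and the two pieces of $Q^+$ meet. So $Q^+$ and $Q^-$
are compact and connected. The inequality $\|w\|\leq|z|$ forces $z\neq0$. Hence
$Q^-\cap D=\emptyset$, and $Q^+\cap D$ is a copy of
$\psi^{-1}(\cI_+)\subset W$. This proves~(2).

A point with $\psi\in\cI_+$ is mapped by $\varphi$ into the open subset
$\{\psi\in\Int\cI_+\}$ of $Q^+$. Every other point of $Q^+$ has $\psi<\pi/4$
and $\|w\|\leq|z|$. By~\eqref{eq:norm} it is mapped into the open subset
$\{\psi\in\Int\cI,\ \|w\|<|z|\}$ of $Q^+$. The same argument with $\cI_-$
applies to $Q^-$. This proves~(1).

Finally, (3) holds where $\psi\in\cI_+$ by~\eqref{eq:norm}, and on the rest of
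$Q^+$ both sides are equal to $|z|$.
\end{proof}

\subsection{The manifold $B$}

\begin{pro}\label{pro:B}
Let a finite group $\Pi$ act on a nonempty finite poset $\cP$. There are a
complex manifold $B$ of dimension $12$ with a free holomorphic action of $\Pi$,
an automorphism $\beta$ of $B$ commuting with $\Pi$, and nonempty compact
connected sets $C_\sigma\subset B$, for $\sigma\in\cP$, such that:
\begin{enumerate}[(1)]
\item $\beta(C_\sigma)\subset\Int C_\sigma$;
\item $g(C_\sigma)=C_{g\sigma}$ for all $g\in\Pi$;
\item $C_\sigma\subset C_\tau$ if $\tau\leq\sigma$;
\item $C_\sigma\cap C_\tau=\emptyset$ if $\sigma$ and $\tau$ have no common
upper bound.
\end{enumerate}
\end{pro}

\begin{proof}
\textbf{Step 1} \emph{A chain of attractors.}

\smallskip

Let $B_0$ be the quotient of $\{(x_1,x_2)\neq0\}\subset E^2$ by the group
generated by $(\alpha,\alpha)$. The generator multiplies $(x_1,x_2)$ by
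$\theta$, so $B_0$ is a compact complex manifold of dimension $4$. The map
\[
u=\tfrac1\pi\arg\bigl(x_1+\sqrt{-1}\,x_2\bigr)\colon B_0\to\RR/2\ZZ
\]
is surjective with connected fibres. The automorphism $(\alpha,\id)$ of $B_0$
covers the time-one map of the vector field
\[
-\frac{\log\theta}{2\pi}\,\sin(2\pi u)\,\frac{\partial}{\partial u}.
\]
Pull back along $\RR\to\RR/2\ZZ$ and take the product of three copies. We
obtain a complex manifold $B_1$ of dimension $12$, a proper surjection
$B_1\to\RR^3$ with connected fibres, and an automorphism $\beta_1$ of $B_1$
covering $\Phi_1$. Here $\Phi_s$ is the flow on $\RR^3$ given by the above
vector field in each coordinate.

By a \emph{box} we mean a product of three intervals
$[k-\frac14,\,l+\frac14]$ with $k\leq l$ integers. For $s>0$ the map $\Phi_s$
sends every box into its own interior.

\smallskip

\textbf{Step 2} \emph{A graph.}

\smallskip

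Let $\widetilde\Gamma$ be the directed graph with vertex set $\cP\times\Pi$ and
with one edge from $(\tau,g)$ to $(\sigma,g')$ whenever these vertices are
distinct and $\tau\leq\sigma$. The diagonal action of $\Pi$ is free on vertices
and on directed edges. So, as a map of topological spaces,
$\widetilde\Gamma\to\Gamma=\widetilde\Gamma/\Pi$ is a principal $\Pi$-covering.

Let $\widetilde\Gamma_\tau$ be the full subgraph on the vertices $(\sigma,g)$
with $\sigma\geq\tau$. It is connected, because $(\tau,1)$ is joined to all its
other vertices. These subgraphs satisfy (2), (3) and (4).

\smallskip

\textbf{Step 3} \emph{Drawing $\Gamma$ in the cubical grid.}

\smallskip

Number the vertices of $\Gamma$ by distinct integers and its edges by
$1,\dots,e_0$. To a vertex $v$ assign the segment
$[0,2e_0+1]\times\{v\}\times\{0\}$. To the edge $e$ from $v$ to $v'$ assign the
broken line through
\[
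(2e,v,0),\quad(2e,v,1),\quad(2e+1,v,1),\quad(2e+1,v',1),\quad(2e+1,v',0).
\]
The broken lines are pairwise disjoint, and they meet the segments only at
their endpoints. The union $\Lambda$ of the segments and broken lines is a
finite subgraph of the unit grid in $\RR^3$. Collapsing each segment to a point
gives a map $\Lambda\to\Gamma$.

Let $r\colon\RR^3\to\RR^3$ be the continuous map which, in each coordinate,
sends $[k-\frac14,k+\frac14]$ to $k$ for all $k\in\ZZ$ and is affine on the
intervening intervals. The preimage under $r$ of a vertex or closed edge of the
grid is a box. So $N=r^{-1}(\Lambda)$ is a finite union of boxes. The composite
$N\to\Lambda\to\Gamma$ is surjective with connected fibres.

Form the principal $\Pi$-covering
$\widetilde N=N\times_\Gamma\widetilde\Gamma$ of $N$, and let
$\widetilde N_\tau$ be the preimage of $\widetilde\Gamma_\tau$. The sets
$\widetilde N_\tau$ are nonempty, compact and connected, and they satisfy (2),
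(3) and (4). Moreover $\widetilde N_\tau$ is the preimage of a subgraph of
$\Lambda\times_\Gamma\widetilde\Gamma$, so it is a union of lifts of boxes.

\smallskip

\textbf{Step 4} \emph{Lifting the dynamics.}

\smallskip

The set $O=\bigcup_{s\geq0}\Phi_{-s}(N)$ is open and invariant under the flow.
In positive time the flow preserves $N$ and carries any compact subset of $O$
into $N$. Thus $N\subset O$ is a weak homotopy equivalence, and $\widetilde N$
extends to a principal $\Pi$-covering $\widetilde O\to O$. The flow lifts to a
flow $\widetilde\Phi_s$ on $\widetilde O$ that commutes with $\Pi$. By path
lifting, $\widetilde\Phi_1$ maps each lift of a box contained in $N$ into its
own interior. Hence
$\widetilde\Phi_1(\widetilde N_\tau)\subset\Int\widetilde N_\tau$.

Put $B=\widetilde O\times_{\RR^3}B_1$. It is a principal $\Pi$-covering of an
open subset of $B_1$, so it is a complex manifold. The map
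$\beta=(\widetilde\Phi_1,\beta_1)$ is a homeomorphism covering $\beta_1$, so it
is holomorphic. Let $C_\tau$ be the preimage of $\widetilde N_\tau$. Since
$B\to\widetilde O$ is a proper equivariant surjection with connected fibres,
these sets have all the required properties.
\end{proof}

\section{Every connected complex is a dual complex}\label{sec:main}

\subsection{The precise statement and the plan of its proof}

\begin{setup}\label{setup:main}
Let $K$ be a connected complex, $m$ a function from its vertices to the
positive integers, and $H$ a group of automorphisms of $(K,m)$.

For $\mu\geq1$, let $c_\mu$ be the largest number of corners of a single
simplex of $K$ at which $m$ takes the value $\mu$. Put $c=\sum_\mu c_\mu$ and
$[c]=\{1,\dots,c\}$. Choose a list $n_1,\dots,n_c$ in which each $\mu$ appears
$c_\mu$ times, and let $G$ be the group of permutations $g$ of $[c]$ with
$n_{g(i)}=n_i$ for all $i$. If $K$ has dimension $d$ and $m\equiv1$, then
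$c=d+1$ and $G$ is the full symmetric group.
\end{setup}

\begin{thm}\label{thm:main}
In Setup~\ref{setup:main} there is a degeneration $t\colon X\to\DD$, with
fibres of dimension $7c+13$, such that:
\begin{enumerate}[(1)]
\item its dual complex is isomorphic to $K$, and the component of $X_0$
corresponding to a vertex $v$ has multiplicity $m(v)$;
\item $H$ acts freely and holomorphically on $X$, preserving $t$ and inducing
the given action on $K$;
\item $X\setminus X_0$ is biholomorphic over $\DD^\times$ to
$F\times\DD^\times$, for a compact connected complex manifold $F$.
\end{enumerate}
In particular, if $K$ is a simplicial complex and $m\equiv1$, then the
degeneration is semistable.
\end{thm}

In \S\ref{sec:labels} we label the corners of the simplices of $K$ by elements
of $[c]$, in all admissible ways. In \S\ref{sec:ambient} we construct a
manifold $Y$ with a function $t=z_1^{n_1}\cdots z_c^{n_c}$ and an automorphism
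$\gamma$. In \S\ref{sec:trap} we find a trap in $Y$ whose intersections with
the strata of $\{t=0\}$ correspond to the labelled simplices. In
\S\ref{sec:proof} we form the orbit space and divide by $G$ to forget the
labels.

\subsection{Labelled simplices}\label{sec:labels}

For $\emptyset\neq I\subset[c]$ put
\[
\cP_I=\{\sigma\in K(I)\mid m(\sigma_{|\{i\}})=n_i\text{ for all }i\in I\},
\qquad \cP=\coprod_I\cP_I .
\]
For $\sigma\in\cP_I$ write $I(\sigma)=I$. Order $\cP$ by setting
$\tau\leq\sigma$ if $I(\tau)\subset I(\sigma)$ and $\sigma_{|I(\tau)}=\tau$.
Then
\begin{equation}\label{eq:unique-face}
\text{for }\emptyset\neq I\subset I(\sigma)\text{ there is exactly one }
\tau\in\cP_I\text{ with }\tau\leq\sigma .
\end{equation}
The group $\Pi=G\times H$ acts on $\cP$. An element $g\in G$ maps $\cP_I$ to
$\cP_{g(I)}$ by relabelling corners, and $H$ acts on each $\cP_I$ through its
action on $K$.

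We fix $B$, $\beta$ and $C_\sigma$ as in Proposition~\ref{pro:B} for this
action, and $W$, $L$, $\varphi$, $P$, $D$ and $Q^\pm$ as in
Proposition~\ref{pro:P}.

\subsection{The ambient family}\label{sec:ambient}

\begin{construction}\label{con:ambient}
Let $Z=B\times P^c$, and write $[z_i:w_i]$ for the point of the $i$-th factor
$P$. The tuples
\[
\bigl(b;(z_1,w_1),\dots,(z_c,w_c)\bigr),\qquad
b\in B,\quad z_i\in\CC,\quad w_i\in L,\quad(z_i,w_i)\neq0,
\]
form a principal $(\CC^\times)^c$-bundle over $Z$. Dividing by the kernel of
the character $(a_i)\mapsto\prod a_i^{n_i}$, we get a principal
$\CC^\times$-bundle $Y'\to Z$. It has dimension $7c+13$. The functions
\[
t=\prod_{i=1}^cz_i^{n_i},\qquad
\nu=\prod_{i=1}^c\max(|z_i|,\|w_i\|)^{n_i}
\]
are well defined on $Y'$. For $a\in\CC^\times$ they satisfy $t(ay)=a\,t(y)$ and
$\nu(ay)=|a|\,\nu(y)$. So $\eta=|t|/\nu$ is a continuous function on $Z$, and
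$t$ is a submersion where it does not vanish. The hypersurfaces $\{z_i=0\}$ are
smooth and cross normally, and $t$ vanishes to order $n_i$ on the $i$-th of
them.

Besides $\CC^\times$, the following act on $Y'$:
\begin{enumerate}[(a)]
\item the automorphism $\gamma$ which replaces $b$ by $\beta b$ and each $w_i$
by $\varphi w_i$;
\item for $s>0$, the automorphism $\kappa_s$ which multiplies every $w_i$ by
$s$;
\item the group $\Pi$, acting on $B$ as given and permuting the $c$ factors
through $G$.
\end{enumerate}
These three actions commute with one another and with $\CC^\times$, and they
preserve $t$. The group $\Pi$ also preserves $\nu$. We use the same symbols for
the induced actions on $Z$.
\end{construction}

Put
\[
Y''=\{|t|<1,\ w_i\neq0\text{ for some }i\}\subset Y',\qquad
S=\{\nu=1,\ |t|<1\}\subset Y' .
\]
The set $Y''$ is open, and it is invariant under $\gamma$, $\kappa_s$, $\Pi$
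and the unit circle in $\CC^\times$. We have $S\subset Y''$, because $\nu=|t|$
when all the $w_i$ vanish. Note that $S$ is a circle bundle over the open set
$Z^\circ=\{\eta<1\}$.

\begin{lem}\label{lem:normalize}
The map $S\times\RR_{>0}\to Y''$, $(y,s)\mapsto\kappa_sy$, is a homeomorphism.
\end{lem}

\begin{proof}
Fix $y\in Y''$. The function
\[
s\mapsto\nu(\kappa_sy)=\prod_i\max(|z_i|,s\|w_i\|)^{n_i}
\]
is a product of positive, continuous, nondecreasing factors. It tends to
$|t(y)|<1$ as $s\to0$, and to $\infty$ as $s\to\infty$. So it takes the value
$1$ at some $s_0$. Since $1>|t(y)|$, we have $s_0\|w_i\|>|z_i|$ for some $i$.
Hence the function is strictly increasing near $s_0$, and $s_0$ is unique.

For $0<s'<s_0<s''$, the inequalities $\nu(\kappa_{s'}y)<1<\nu(\kappa_{s''}y)$
persist in a neighbourhood of $y$. So $s_0$ depends continuously on $y$, and
$y\mapsto(\kappa_{s_0}y,1/s_0)$ is a continuous inverse.
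\end{proof}

\begin{dfn}
Let $Y$ be the quotient of $Y''$ by the group generated by $\kappa_2$. By
Lemma~\ref{lem:normalize} it is a complex manifold. Define the continuous map
\[
\varpi\colon Y\to Z^\circ
\]
by sending the class of $\kappa_sy$, where $y\in S$, to the image of $y$ in
$Z$.
\end{dfn}

The map $\varpi$ is a bundle of real $2$-dimensional tori. The function
$t\colon Y\to\DD$ and the actions of $\gamma$, $\Pi$ and the unit circle are
well defined on $Y$. The map $\varpi$ is $\Pi$-equivariant and invariant under
the circle, and
\begin{equation}\label{eq:eta}
|t|=\eta\circ\varpi .
\end{equation}
For $\emptyset\neq I\subset[c]$, let $Z_I\subset Z$ and $Y_I\subset Y$ be the
submanifolds where $z_i=0$ for all $i\in I$. They are $\gamma$-invariant. We
have $Z_I\subset Z^\circ$ and $Y_I=\varpi^{-1}(Z_I)$.

\subsection{The trap}\label{sec:trap}

\begin{construction}
For $\sigma\in\cP$ define a compact subset of $Z$ by
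\[
R_\sigma=C_\sigma\times\prod_{i\in I(\sigma)}Q^+\times
\prod_{i\notin I(\sigma)}Q^- ,
\]
where the index $i$ refers to the $i$-th factor $P$. Put
\[
R=\bigcup_{\sigma\in\cP}R_\sigma,\qquad T=\varpi^{-1}(R\cap Z^\circ).
\]
The set $T$ is invariant under $\Pi$ and under the unit circle.
\end{construction}

The map $\varpi$ need not commute with $\gamma$ on all of $Y$. The purpose of
Proposition~\ref{pro:P}(3) is to ensure that it does so on $T$.

\begin{lem}\label{lem:T}
We have $\varpi\circ\gamma=\gamma\circ\varpi$ on $T$, and $T$ is a trap.
\end{lem}

\begin{proof}
A point of $T$ is represented by $\kappa_sy$, where $y\in S$ lies over $R$. All
the coordinates $[z_i:w_i]$ of $y$ lie in $Q^+$. By
Proposition~\ref{pro:P}(3) we have $\nu(\gamma y)=\nu(y)=1$, that is,
$\gamma y\in S$. Since $\gamma\kappa_sy=\kappa_s\gamma y$, the first assertion
follows.

By Propositions~\ref{pro:P}(1) and~\ref{pro:B}(1) we have
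$\gamma(R_\sigma)\subset\Int R_\sigma$ for all $\sigma$. Hence $\gamma(T)$ lies
in $\varpi^{-1}(Z^\circ\cap\Int R)$, which is open in $Y$ and contained in $T$.
The set $T$ is closed. For $\varepsilon<1$, equation~\eqref{eq:eta} gives
\[
T\cap\{|t|\leq\varepsilon\}=
\varpi^{-1}\bigl(R\cap\{\eta\leq\varepsilon\}\bigr),
\]
which is compact. So $t_{|T}$ is proper.
\end{proof}

\begin{lem}\label{lem:strata}
For $\emptyset\neq I\subset[c]$ and $\tau\in\cP_I$ put
\[
R(\tau)=\bigcup_{\sigma\geq\tau}(R_\sigma\cap Z_I),\qquad
T(\tau)=\varpi^{-1}\bigl(R(\tau)\bigr).
\]
\begin{enumerate}[(1)]
\item $T\cap Y_I$ is the disjoint union of the sets $T(\tau)$, $\tau\in\cP_I$.
\item $T(\tau)$ is nonempty, compact and connected, and
$\gamma(T(\tau))\subset T(\tau)$.
\item If $\tau\leq\tau'$ then $T(\tau')\subset T(\tau)$. For $g\in\Pi$ we have
$g(T(\tau))=T(g\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
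Since $\varpi$ is a $\Pi$-equivariant torus bundle that commutes with $\gamma$
on $T$, it suffices to prove the corresponding statements for the sets
$R(\tau)$.

(1) Since $Q^-\cap D=\emptyset$, the set $R_\sigma\cap Z_I$ is empty unless
$I\subset I(\sigma)$. By~\eqref{eq:unique-face}, the sets $R(\tau)$ with
$\tau\in\cP_I$ therefore cover $R\cap Z_I$. By Proposition~\ref{pro:B}(3) we
have $R(\tau)\subset C_\tau\times P^c$. Distinct elements of $\cP_I$ have no
common upper bound, again by~\eqref{eq:unique-face}. So the sets $R(\tau)$ are
disjoint by Proposition~\ref{pro:B}(4).

(2) For $\sigma\geq\tau$, the set
\[
R_\sigma\cap Z_I=C_\sigma\times\prod_{i\in I}(Q^+\cap D)\times
\prod_{i\in I(\sigma)\setminus I}Q^+\times\prod_{i\notin I(\sigma)}Q^-
\]
is compact and connected, and $\gamma$ maps it into itself. It contains the
nonempty set
\[
C_\sigma\times\prod_{i\in I}(Q^+\cap D)\times\prod_{i\notin I}Q^- ,
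\]
which also lies in $R_\tau\cap Z_I$. Thus every term of the union defining
$R(\tau)$ meets the term with $\sigma=\tau$, and $R(\tau)$ is connected.

(3) The inclusion is immediate from the definition. The equivariance follows
from Proposition~\ref{pro:B}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
\textbf{Step 1} \emph{A proper family with labelled strata.}

\smallskip

Apply Lemma~\ref{lem:orbit} to the trap $T$, and let $\widetilde X=U'/\ZZ$ be
the resulting complex manifold. It has dimension $7c+14$, and
$t\colon\widetilde X\to\DD$ is proper. Locally, $(\widetilde X,t)$ is
isomorphic to an open subset of $(Y'\times\CC,t)$. By
Construction~\ref{con:ambient}, $t$ is therefore a submersion over
$\DD^\times$ and a monomial in local coordinates along $t^{-1}(0)$. The
branches of $t^{-1}(0)$ at a point are those hypersurfaces $\{z_i=0\}$ that
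pass through it, and the $i$-th has multiplicity $n_i$.

Let $\widetilde X_I\subset\widetilde X$ be the locus where $z_i=0$ for all
$i\in I$. By Lemma~\ref{lem:strata}, we can apply Lemma~\ref{lem:orbit}(2) with
$V=Y_I$. This gives bijections
\begin{equation}\label{eq:pi0}
\pi_0(\widetilde X_I)=\cP_I\qquad(\emptyset\neq I\subset[c]).
\end{equation}
The group $\Pi$ preserves $T$ and commutes with $\gamma$, so it acts on
$\widetilde X$. By Lemma~\ref{lem:strata}(3), the bijections~\eqref{eq:pi0} are
$\Pi$-equivariant, and for $I\subset I'$ they identify the map induced by
$\widetilde X_{I'}\subset\widetilde X_I$ with $\sigma\mapsto\sigma_{|I}$.

\smallskip

\textbf{Step 2} \emph{The group $\Pi$ acts freely on $\widetilde X$.}

\smallskip

Suppose that $gy=\delta^ky$ for some $g\in\Pi$, $y\in U'$ and $k\in\ZZ$. Then
$\delta^{k|\Pi|}y=y$, so $k=0$ by Lemma~\ref{lem:orbit}(1). Hence $g$ fixes $y$
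and so also its image in $B$. This forces $g=1$.

Define $X=\widetilde X/G$. It is a complex manifold with a free action of $H$.
The induced map $t\colon X\to\DD$ is proper and has the same local form as on
$\widetilde X$.

\smallskip

\textbf{Step 3} \emph{The dual complex of $X_0$ is $K$.}

\smallskip

Let $J$ be a nonempty finite set. The description of the branches in Step~1
gives
\[
\widetilde X^{(J)}=\coprod_{\lambda\colon J\hookrightarrow[c]}
\widetilde X_{\lambda(J)} .
\]
Since $G$ acts freely, $X^{(J)}=\widetilde X^{(J)}/G$. By~\eqref{eq:pi0},
\[
\pi_0(X^{(J)})=\bigl\{(\lambda,\sigma)\bigm|
\lambda\colon J\hookrightarrow[c],\ \sigma\in\cP_{\lambda(J)}\bigr\}\big/G .
\]
Viewing $\lambda$ as a bijection onto its image, send $(\lambda,\sigma)$ to
$\lambda^*\sigma\in K(J)$. This rule is $G$-invariant, so it defines a map
$\pi_0(X^{(J)})\to K(J)$. The map is natural in $J$ and $H$-equivariant.

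Fix $\rho\in K(J)$. A pair $(\lambda,\sigma)$ mapping to $\rho$ is determined
by $\lambda$, and the injections $\lambda$ that occur are exactly those with
\[
n_{\lambda(j)}=m(\rho_{|\{j\}})\quad\text{for all }j\in J .
\]
Such injections exist by the choice of the numbers $c_\mu$, and they form a
single $G$-orbit. Hence $\pi_0(X^{(J)})\to K(J)$ is bijective. When $J=\{j\}$,
the component corresponding to the vertex $\rho$ has multiplicity
$n_{\lambda(j)}=m(\rho)$.

Since $K$ is connected, $X_0$ is nonempty and connected. On each component of
$X$ the map $t$ is open and proper, hence surjective. So every component meets
$X_0$, and $X$ is connected.

\smallskip

\textbf{Step 4} \emph{The family is a product over $\DD^\times$.}

\smallskip

Let $\xi$ be the holomorphic vector field on $Y'$ that generates the action of
$\CC^\times$. It satisfies $dt(\xi)=t$, and it is invariant under $\kappa_2$,
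$\gamma$ and $G$. Extending it trivially to the factor $\CC$, we get a
holomorphic vector field on $X$ with $dt(\xi)=t$.

On $X\setminus X_0$ this field spans a holomorphic connection for the proper
submersion $t$, which is flat because the base is a curve. Parallel transport
makes $X\setminus X_0\to\DD^\times$ a flat holomorphic fibre bundle, with a
compact fibre $F$.

The unit circle in $\CC^\times$ acts on $Y$, preserves $T$, and commutes with
$\gamma$ and $G$. So it acts on $X$. Its orbits in $X\setminus X_0$ are the
horizontal lifts of the circles $|t|=\text{const}$, and they close up after one
turn. Therefore the monodromy is the identity of $F$, and
$X\setminus X_0\cong F\times\DD^\times$.

Finally, $X\setminus X_0$ is connected, being the complement of a divisor in a
connected complex manifold. Hence $F$ is connected. Thus $t\colon X\to\DD$ is a
degeneration with fibres of dimension $7c+13$, and it satisfies (1), (2)
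and~(3).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A cycle of three components}

For a simplicial complex one may use one copy of $P$ for each vertex. The
manifold $B$ and the group $G$ are then unnecessary, but the dimension grows
with the number of vertices. Take the boundary of a triangle, and put $Z=P^3$
and $t=z_1z_2z_3$. Let
\[
R=(Q^+\times Q^+\times Q^-)\cup(Q^+\times Q^-\times Q^+)\cup
(Q^-\times Q^+\times Q^+).
\]
By Proposition~\ref{pro:P}(2), the set $R\cap Z_I$ is nonempty and connected
when $|I|\leq2$, and it is empty when $|I|=3$. So the triple locus of $Y$ lies
outside the basin. The orbit space is a semistable degeneration whose three
components meet pairwise and have no common point.

\subsection{Unequal multiplicities}

Let $K$ be a single edge, with multiplicities $m_1$ and $m_2$ at its ends. For
a degeneration of curves, intersecting the fibre with each of its two
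components shows that $m_1\mid m_2$ and $m_2\mid m_1$. So only $m_1=m_2$
occurs. Theorem~\ref{thm:main}, with $c=2$, realizes every pair $(m_1,m_2)$
with fibres of dimension $27$.

\subsection{Two-dimensional complexes}

Every triangulation of every closed connected surface is the dual complex of a
semistable degeneration with fibres of dimension $34$. This includes the
surfaces of negative Euler characteristic, which are excluded in~\cite{Car} for
degenerations of algebraic surfaces.

Every finitely presented group is the fundamental group of a finite
$\Delta$-complex of dimension $2$ with a single vertex. Each such group is
therefore the fundamental group of the dual complex of a degeneration, again
with fibres of dimension $34$, whose central fibre is reduced and irreducible.

\end{document}
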